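\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\mR}{\mathcal R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^m+V$ on $\R^n$, $n>2m\geq 2$, and suppose that zero energy is regular. We give a short proof of the theorem of Erdo\u{g}an and Green that the low energy part of the wave operators is bounded on $L^p(\R^n)$ for all $1\leq p\leq\infty$. The $L^\infty$ bound comes from an absorption argument in the Lippmann--Schwinger equation, and the $L^1$ bound follows from it. The proof uses no resolvent expansions and no derivatives in the energy. It requires only $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>n$, and it applies to every tail of the Born series.
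\end{abstract}

\title[Wave operators at low energy]{A short proof of low energy $L^p$-continuity of wave operators for classical and higher order Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this note is the equation
$$
i\partial_t u=(-\Delta)^m u+Vu,\qquad x\in\R^n,\quad m\in\mathbb N,\quad n>2m,
$$
where $V$ is real and $|V(x)|\les\la x\ra^{-\beta}$. As usual, $\la x\ra=(1+|x|^2)^{1/2}$, and $\les$ denotes inequality up to a constant. Put $H_0=(-\Delta)^m$ and $H=H_0+V$. The wave operators $W_\pm$ are the strong limits of $e^{itH}e^{-itH_0}$ as $t\to\pm\infty$. They satisfy $f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$, so their boundedness on $L^p$ carries estimates for $H_0$ over to $H$.

Let $\mR_0^\pm(\lambda)=(H_0-\lambda\mp i0)^{-1}$ and $\mR_V^\pm(\lambda)=(H-\lambda\mp i0)^{-1}$. The two wave operators are complex conjugates of each other, and one of them is
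$$
Wu=u-\frac1{2\pi i}\int_0^\infty \mR_V^+(\lambda)V[\mR_0^+(\lambda)-\mR_0^-(\lambda)]u\,d\lambda .
$$
Removing the first $2k$ terms of the Born series from $\mR_V^+$ leaves $(\mR_0^+V)^k\mR_V^+(V\mR_0^+)^k$. Given a smooth cut-off $\chi$ supported near zero, the low energy part of this tail is
$$
W_{low,k}u=\frac1{2\pi i}\int_0^\infty\chi(\lambda)\,(\mR_0^+(\lambda)V)^k\,\mR_V^+(\lambda)\,(V\mR_0^+(\lambda))^k\,V[\mR_0^+(\lambda)-\mR_0^-(\lambda)]u\,d\lambda .
$$
Following \cite{EG1}, zero energy is called \emph{regular} if $Hg=0$ has no nonzero distributional solution such that $\la x\ra^{\frac n2-2m-\gamma}g\in L^2$ for all $\gamma>0$. We prove the following.

\begin{theorem}\label{thm:main}
Let $n>2m\geq2$, and let $V$ be real with $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>n$. Suppose that $H$ has no positive eigenvalues and that zero energy is regular. Then there is $\lambda_0>0$ such that, for every $\chi\in C_0^\infty(-\lambda_0,\lambda_0)$ and every $k\geq0$, the operator $W_{low,k}$ extends to a bounded operator on $L^p(\R^n)$ for all $1\leq p\leq\infty$.
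\end{theorem}

This contains the main result of Erdo\u{g}an and Green \cite[Theorem 1.1]{EG2}. That theorem assumes $\beta>n+4$ for odd $n$ and $\beta>n+3$ for even $n$, and its proof needs $k$ to be large when $n\geq4m$.

For $m=1$ the $L^p$ theory is due to Yajima \cite{Y1,Y2,Y3} and Finco and Yajima \cite{FY}. The case $m>1$, $n>2m$ was taken up in \cite{EG1}, and \cite{EG2} gave one low energy argument for all $m$, $n$ and $p$. That argument starts from pointwise expansions of the free resolvent. It bounds $\lceil n/2\rceil+1$ energy derivatives of the inverse of a Birman--Schwinger operator, and then estimates an oscillatory integral in four spatial regions. The scheme has since been adapted to threshold eigenvalues \cite{EGL}, to nonhomogeneous fourth order operators \cite{WY}, and to fractional operators \cite{EGG2}.

The proof below needs none of these steps. We parametrize the resolvent by the incoming frequency $\eta\in\R^n$ instead of the energy $|\eta|^{2m}$, and take the Fourier transform in $\eta$. The free resolvent then becomes a single kernel $G(x,y)$. By scaling, $G$ is the sum of an integrable kernel and a kernel with small Schur norm. The $L^\infty$ bound follows by absorbing an error term, with the help of Bernstein's inequality. One more application of $G$ gives the $L^1$ bound, because $V$ is integrable.

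Several ingredients come from earlier work. Lemma~\ref{lem:Y} is Yajima's formula for the first Born term \cite{Y1}, which we need only for one auxiliary Schwartz potential. The reduction to $m=1$ by factoring $|\xi|^{2m}-|\eta|^{2m}$ was used for the Born series in \cite{EG1}. The closest precedent for our treatment of large potentials is the work of Beceanu \cite{B} and Beceanu and Schlag \cite{BS} on $-\Delta+V$ in $\R^3$. They also take the Fourier transform in $\eta$ and invert $I+\mR_0^+V$ on $L^\infty$, and they go on to apply a Wiener theorem in an algebra of three-variable kernels. In that case they reach all energies with less decay than we assume. Our absorption argument is a scalar form of the local step in Wiener's lemma. What appears to be new is the decomposition in Lemma~\ref{lem:G}, and the observation that it yields both endpoint bounds for all $n>2m$.

Since $W\chi(H_0)=\chi(H_0)-W_{low,0}$, the case $k=0$ gives the following.

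\begin{corollary}
With $V$ and $\chi$ as in Theorem~\ref{thm:main}, the operators $W_\pm\chi(H_0)$ are bounded on $L^p(\R^n)$ for all $1\leq p\leq\infty$.
\end{corollary}

As in \cite{EG2}, one obtains bounds for the full wave operators by combining Theorem~\ref{thm:main} with the Born series and high energy estimates of \cite{EG1}. We do not revisit those estimates. They place further conditions on $V$, and some smoothness is necessary when $n>4m-1$ \cite{EGG1}.

Section~\ref{sec:res} states the representation of the free resolvent and reduces Theorem~\ref{thm:main} to an $L^\infty$ bound, Proposition~\ref{prop:inf}. The proposition is proved in Section~\ref{sec:prop}, and the supporting lemmas in Section~\ref{sec:tech}.

\section{Resolvent Representation}\label{sec:res}

From now on $V$ is as in Theorem~\ref{thm:main}; in particular $V\in L^1\cap L^\infty$. We write $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$, $e_\eta(x)=e^{ix\cdot\eta}$ and $R(\eta)=\mR_0^+(|\eta|^{2m})$. Thus $R(\eta)$ is the Fourier multiplier in $\xi$ given by
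$$
\sigma(\xi,\eta)=(|\xi|^{2m}-|\eta|^{2m}-i0)^{-1},\qquad \sigma(\xi,0)=|\xi|^{-2m}.
$$

The definition of $W_{low,k}$ rests on the limiting absorption principle \cite{A}: for $\alpha>\frac12$, the boundary values $\mR_0^\pm(\lambda)$ and $\mR_V^\pm(\lambda)$ exist as norm limits of operators from $\la x\ra^{-\alpha}L^2$ to $\la x\ra^{\alpha}L^2$, and are continuous in $\lambda>0$. Taking $\alpha=\beta/2$, we may pass to the limit in the resolvent identity on $L^\infty\subset\la x\ra^{\alpha}L^2$. This gives
\begin{equation}\label{eq:resid}
\mR_V^+(|\eta|^{2m})V\,(I+R(\eta)V)=R(\eta)V,\qquad\eta\neq0 .
\end{equation}

We identify a kernel $K(x,y)$ on $\R^{2n}$ with its integral operator. The kernel is \emph{admissible}, written $K\in\mA$, if
$$
\|K\|_{\mA}:=\max\Big(\operatorname*{ess\,sup}_x\int|K(x,y)|\,dy,\ \operatorname*{ess\,sup}_y\int|K(x,y)|\,dx\Big)<\infty .
$$
By Schur's test, an admissible kernel is bounded on $L^p$ for all $1\leq p\leq\infty$. For kernels, $\|\cdot\|_1$ and $*$ denote the $L^1$ norm and convolution on $\R^{2n}$. If $K\in\mA$ and $L\in L^1(\R^{2n})$, then Fubini's theorem gives
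\begin{equation}\label{eq:conv}
\|K*L\|_{\mA}\leq\|K\|_{\mA}\|L\|_1,\qquad (K*L)e_\eta=(Ke_\eta)*(Le_\eta),
\end{equation}
where $Ke_\eta(x)=\int K(x,y)e^{iy\cdot\eta}\,dy$ and the last convolution is on $\R^n$.

The next lemma contains the only estimate for the free resolvent at nonzero energy that we need.

\begin{lemma}\label{lem:G}
For every $\delta>0$ there is a kernel $G=G_1+G_2$ with
$$
\|G_1\|_{\mA}\leq C_{n,m}\,\delta^{n-2m},\qquad \la y\ra G_2\in L^1(\R^{2n}),
$$
such that $R(\eta)$ is convolution with $Ge_\eta$ whenever $|\eta|\leq\delta/4$.
\end{lemma}

Explicitly, for $g\in L^\infty$ and $|\eta|\leq\delta/4$,
\begin{equation}\label{eq:RV}
R(\eta)Vg(x)=\iint G(x-z,w)\,e^{iw\cdot\eta}\,V(z)g(z)\,dz\,dw .
\end{equation}
This is a bounded continuous function of $x$, since $Ge_\eta\in L^\infty+L^1$ and $Vg\in L^1\cap L^\infty$. Regularity of zero energy enters through a standard fact.

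\begin{lemma}\label{lem:zero}
The operator $I+R(0)V$ is invertible on $L^\infty$.
\end{lemma}

The main step is an estimate for the distorted plane waves $\phi_\eta=(I+R(\eta)V)^{-1}e_\eta$.

\begin{prop}\label{prop:inf}
There is $\eps>0$ such that $I+R(\eta)V$ has a uniformly bounded inverse on $L^\infty$ for $|\eta|\leq\eps$, and the following holds. For every $\psi\in C_0^\infty(\{|\eta|<\eps\})$, the bounded kernel
$$
\Phi(x,y)=(2\pi)^{-n}\int\psi(\eta)\,\phi_\eta(x)\,e^{-iy\cdot\eta}\,d\eta
$$
satisfies $\sup_x\int|\Phi(x,y)|\,dy<\infty$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda_0=\eps^{2m}$ and $\psi(\eta)=\chi(|\eta|^{2m})$, and let $u\in\mS(\R^n)$. By Stone's formula,
$$
\frac1{2\pi i}[\mR_0^+(\lambda)-\mR_0^-(\lambda)]u=(2\pi)^{-n}\int\delta_0(|\eta|^{2m}-\lambda)\,e_\eta\,\widehat u(\eta)\,d\eta .
$$
By \eqref{eq:resid}, $\mR_V^+(|\eta|^{2m})V=R(\eta)V(I+R(\eta)V)^{-1}$ on $L^\infty$. Therefore
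\begin{equation}\label{eq:W}
W_{low,k}u=(2\pi)^{-n}\int\psi(\eta)\,(R(\eta)V)^{2k+1}\phi_\eta\;\widehat u(\eta)\,d\eta .
\end{equation}

Let $G$ be given by Lemma~\ref{lem:G} with $\delta=4\eps$. Define
$$
K_0=\Phi,\qquad K_{j+1}=G*(VK_j),
$$
where $VK$ is the kernel $V(x)K(x,y)$. Since $\Phi$ is bounded and $V\in L^1\cap L^\infty$, Proposition~\ref{prop:inf} gives $VK_0\in\mA\cap L^1$. If $VK_j\in\mA\cap L^1$, then by \eqref{eq:conv}
$$
\|K_{j+1}\|_{\mA}\leq\|G_1\|_{\mA}\|VK_j\|_1+\|G_2\|_1\|VK_j\|_{\mA}<\infty,
$$
and so $VK_{j+1}\in\mA\cap L^1$ as well. Hence $K_j$ is admissible for every $j\geq1$.

By Fourier inversion, $K_0e_\eta=\psi(\eta)\phi_\eta$ for almost every $\eta$. The identity in \eqref{eq:conv} and Lemma~\ref{lem:G} then give $K_je_\eta=\psi(\eta)(R(\eta)V)^j\phi_\eta$. So the right side of \eqref{eq:W} equals
$$
(2\pi)^{-n}\int K_{2k+1}e_\eta\,\widehat u(\eta)\,d\eta=K_{2k+1}u,
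$$
and $W_{low,k}$ has an admissible kernel.
\end{proof}

\section{Proof of Proposition~\ref{prop:inf}}\label{sec:prop}

Let $C_0$ be the norm of $(I+R(0)V)^{-1}$ on $L^\infty$, and let $G$ be as in Lemma~\ref{lem:G}. For all $x$,
$$
\iint|G(x-z,w)V(z)|\min(2,\eps|w|)\,dz\,dw\leq2\|V\|_1\|G_1\|_{\mA}+\eps\|V\|_\infty\big\||y|G_2\big\|_1 .
$$
Because $n>2m$, we can fix $\delta$ so that the first term on the right is at most $1/(4C_0)$. We then fix $\eps\leq\delta/4$ so that the same is true of the second. Thus
\begin{equation}\label{eq:small}
\sup_x\iint|G(x-z,w)V(z)|\min(2,\eps|w|)\,dz\,dw\leq\frac1{2C_0}.
\end{equation}

For $|\eta|\leq\eps$ we have $|e^{iw\cdot\eta}-1|\leq\min(2,\eps|w|)$. By \eqref{eq:RV} and \eqref{eq:small}, the operator $R(\eta)V-R(0)V$ has norm at most $1/(2C_0)$ on $L^\infty$. Hence $I+R(\eta)V$ is invertible, its inverse has norm at most $2C_0$, and
\begin{equation}\label{eq:LS}
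\phi_\eta+R(\eta)V\phi_\eta=e_\eta,\qquad\|\phi_\eta\|_\infty\leq2C_0 .
\end{equation}
In particular $\phi_\eta$ is continuous in $x$. By \eqref{eq:resid}, $\phi_\eta=e_\eta-\mR_V^+(|\eta|^{2m})Ve_\eta$ is also continuous in $\eta\neq0$ with values in $L^2_{loc}$. So $\phi_\eta(x)$ is jointly measurable, and $\Phi$ is well defined and bounded.

Fix $u\in\mS(\R^n)$ and consider the bounded continuous function
$$
F(x,y)=(2\pi)^{-n}\int\psi(\eta)\,\widehat u(\eta)\,\phi_\eta(x)\,e^{iy\cdot\eta}\,d\eta .
$$
Bernstein's inequality \cite[Chapter 11]{Bo} states that a bounded function $f$ on $\R$ with $\operatorname{supp}\widehat f\subset[-a,a]$ satisfies $\|f'\|_\infty\leq a\|f\|_\infty$. Applying it to $t\mapsto F(z,y+tw)$, with $a=\eps|w|$, we get
\begin{equation}\label{eq:bern}
|F(z,y+w)-F(z,y)|\leq\min(2,\eps|w|)\,\|F\|_\infty .
\end{equation}

Multiply \eqref{eq:LS} by $(2\pi)^{-n}\psi(\eta)\widehat u(\eta)e^{iy\cdot\eta}$ and integrate in $\eta$. By \eqref{eq:RV}, the result is
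$$
F(x,y)+\iint G(x-z,w)V(z)F(z,y+w)\,dz\,dw=(\check\psi*u)(x+y),
$$
where $\check\psi$ is the inverse Fourier transform of $\psi$. If $F(z,y+w)$ is replaced by $F(z,y)$, the double integral becomes $R(0)V$ applied to $F(\cdot,y)$. Therefore
\begin{multline*}
\big[(I+R(0)V)F(\cdot,y)\big](x)=(\check\psi*u)(x+y)\\
-\iint G(x-z,w)V(z)\big[F(z,y+w)-F(z,y)\big]\,dz\,dw .
\end{multline*}
Invert $I+R(0)V$ for each fixed $y$, and use \eqref{eq:small} and \eqref{eq:bern}. This gives
$$
\|F\|_\infty\leq C_0\|\check\psi\|_1\|u\|_\infty+\tfrac12\|F\|_\infty .
$$
Since $\|F\|_\infty$ is finite, the last term can be absorbed. Hence, for every $x$,
$$
\Big|\int\Phi(x,y)u(y)\,dy\Big|=|F(x,0)|\leq2C_0\|\check\psi\|_1\|u\|_\infty .
$$
As $u\in\mS(\R^n)$ is arbitrary, $\int|\Phi(x,y)|\,dy\leq2C_0\|\check\psi\|_1$. \qed

\section{Technical Lemmas}\label{sec:tech}

We now prove Lemmas~\ref{lem:G} and~\ref{lem:zero}. Say that a kernel $K\in\mA+L^1$ has \emph{symbol} $a(\xi,\eta)$ if, for each $\eta$, the Fourier transform of $Ke_\eta$ is the tempered distribution $a(\cdot,\eta)$. Every $a\in C_0^\infty(\R^{2n})$ is the symbol of a Schwartz kernel $L$, namely the one with $\widehat L(\xi,-\eta)=a(\xi,\eta)$. We begin with the computation from \cite{Y1}.

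\begin{lemma}\label{lem:Y}
Let $n\geq3$ and $a\in C_0^\infty(\R^{2n})$. Then $a(\xi,\eta)(|\xi|^2-|\eta|^2-i0)^{-1}$ is the symbol of an admissible kernel.
\end{lemma}

\begin{proof}
Choose $\kappa\in C_0^\infty(\R)$, equal to $1$ near $0$, such that $\kappa(|\xi-\eta|)=1$ on the support of $a$. For $c\geq0$ put
$$
q_c(\tau)=\int_0^\infty\kappa(s)\,s^{n-2}e^{-c/s}\,e^{is\tau}\,ds .
$$
The function $se^{-c/s}$ vanishes at $0$, is convex, and has derivative in $[0,1]$. So its second derivative has integral at most $1$. Since $n\geq3$, two integrations by parts give $|q_c(\tau)|\les\la\tau\ra^{-2}$, uniformly in $c$.

Write $\xi=\eta+s\omega$ with $s>0$ and $\omega\in S^{n-1}$. For $\gamma>0$,
$$
\frac1{|\xi|^2-|\eta|^2-i\gamma}=\frac1{s(s+2\omega\cdot\eta)-i\gamma}=\frac is\int_0^\infty e^{-it(s+2\omega\cdot\eta)}e^{-\gamma t/s}\,dt ,
$$
and hence
$$
\int\frac{\kappa(|\xi-\eta|)\,e^{ix\cdot\xi}}{|\xi|^2-|\eta|^2-i\gamma}\,d\xi=i\int_{S^{n-1}}\int_0^\infty q_{\gamma t}(x\cdot\omega-t)\,e_\eta(x-2t\omega)\,dt\,d\omega .
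$$
As $\gamma\to0^+$, the right side converges boundedly in $x$, by dominated convergence. After the substitution $y=x-2t\omega$, its limit is $(2\pi)^nYe_\eta(x)$, where
$$
Y(x,y)=\frac{i}{2(2\pi)^n}\,|x-y|^{1-n}\,q_0\Big(\frac{|x|^2-|y|^2}{2|x-y|}\Big).
$$
The same substitution shows that $\int|Y(x,y)|\,dy\leq(2\pi)^{-n}|S^{n-1}|\,\|q_0\|_1$. Exchanging $x$ and $y$ only replaces $q_0(\tau)$ by $q_0(-\tau)$. Thus $Y$ is admissible, with symbol $\kappa(|\xi-\eta|)(|\xi|^2-|\eta|^2-i0)^{-1}$. By \eqref{eq:conv}, the convolution of $Y$ with the Schwartz kernel of symbol $a$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Write $\zeta=(\xi,\eta)$. Take $\rho\in C_0^\infty(\R^{2n})$ with $\rho=1$ for $|\zeta|\leq1$ and $\rho=0$ for $|\zeta|\geq2$. Then $\theta(\zeta)=\rho(\zeta)-\rho(2\zeta)$ is supported in $\frac12\leq|\zeta|\leq2$. Factoring $|\xi|^{2m}-z^m$ and letting $z\to|\eta|^2+i0$, we find
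$$
\theta\sigma=\frac{\theta}{P}\,(|\xi|^2-|\eta|^2-i0)^{-1},\qquad P(\zeta)=\sum_{l=0}^{m-1}|\xi|^{2l}|\eta|^{2(m-1-l)} .
$$
The polynomial $P$ is positive for $\zeta\neq0$. So by Lemma~\ref{lem:Y}, $\theta\sigma$ is the symbol of some $K\in\mA$.

Next take $b\in C_0^\infty(\R^n)$ with $b=1$ for $|\eta|\leq\frac18$ and $b=0$ for $|\eta|\geq\frac14$. On the support of $b(\eta)\theta(\zeta)$ we have $|\xi|^2\geq\frac3{16}$ and $|\eta|^2\leq\frac1{16}$. Hence $b\theta\sigma$ belongs to $C_0^\infty(\R^{2n})$, and it is the symbol of a Schwartz kernel $L$.

For $h>0$ let $K^h(x,y)=h^{2n-2m}K(hx,hy)$, and define $L^h$ in the same way. Since $\sigma$ is homogeneous of degree $-2m$, the symbols of $K^h$ and $L^h$ are $\theta(\zeta/h)\sigma(\zeta)$ and $b(\eta/h)\theta(\zeta/h)\sigma(\zeta)$. Moreover,
$$
\|K^h\|_{\mA}=h^{n-2m}\|K\|_{\mA},\qquad \big\||y|^lL^h\big\|_1=h^{-2m-l}\big\||y|^lL\big\|_1\quad(l=0,1).
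$$
As $n>2m>0$, the series
$$
G_1=\sum_{j\leq0}K^{2^j\delta},\qquad G_2=\sum_{j\geq1}L^{2^j\delta}
$$
converge geometrically in these norms, and they obey the stated bounds.

Finally, let $|\eta|\leq\delta/4$, so that $b(\eta/(2^j\delta))=1$ for all $j\geq1$. The terms with $|j|\leq N$ then have total symbol
$$
\big[\rho(2^{-N}\zeta/\delta)-\rho(2^{N+1}\zeta/\delta)\big]\sigma(\zeta).
$$
This tends to $\sigma(\cdot,\eta)$ in $\mS'(\R^n)$ as $N\to\infty$; for $\eta=0$ we use that $|\xi|^{-2m}$ is locally integrable. So the Fourier transform of $Ge_\eta$ is $\sigma(\cdot,\eta)$, as claimed.
\end{proof}

The last argument is the usual Fredholm one; compare \cite[Section 3]{BS}.

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
The operator $R(0)$ is convolution with a multiple of $|x|^{2m-n}$, which is a limit in $L^1+L^\infty$ of functions $f\in C_0^\infty(\R^n)$. Since $V\in L^1\cap L^\infty$, it follows that $R(0)V$ is a norm limit on $L^\infty$ of operators $g\mapsto f*(Vg)$. Each of these is compact by the Arzel\`a--Ascoli theorem. Indeed, for $\|g\|_\infty\leq1$ the functions $f*(Vg)$ are uniformly Lipschitz and are dominated by $|f|*|V|$, which tends to zero at infinity. Thus $R(0)V$ is compact, and it suffices to show that $I+R(0)V$ is injective.

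Suppose that $g\in L^\infty$ and $g=-R(0)Vg$. Then $Hg=0$ and, since $\beta>n$,
$$
|g(x)|\les\int|x-z|^{2m-n}\la z\ra^{-\beta}\,dz\les\la x\ra^{2m-n}.
$$
So $\la x\ra^{\frac n2-2m-\gamma}g\in L^2$ for all $\gamma>0$, and $g=0$ because zero energy is regular.
\end{proof}

In \cite{EG2}, regularity is used in another form: $T_0=U+vR(0)v$ is invertible on $L^2$, where $v=|V|^{1/2}$, $V=Uv^2$ and $U^2=1$. Lemma~\ref{lem:zero} follows from this form as well. For $g$ as above, $Uvg\in L^2$ and $T_0(Uvg)=v(g+R(0)Vg)=0$. Hence $Vg=0$, and so $g=0$.

\end{document}
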